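\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Multiplicity of zeros in arbitrary degree]{Multiplicity of zeros of primitive $L$-functions of arbitrary degree via centered correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH, we prove that at least two thirds of the nontrivial zeros of a cuspidal $L$-function on $\mathrm{GL}_m/\Q$ have multiplicity at most $m$. For $m\ge3$, the fraction having multiplicity at most $m-1$ is bounded below by an absolute constant, and the Rudnick--Sarnak correlations cannot give such a bound for multiplicity at most $m-2$. We also improve the three bounds of Gon\c{c}alves, de Laat, and Leijenhorst for $m=1,2$, and we exceed their bound for $m=2$ without assuming GRH.
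\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an irreducible cuspidal automorphic representation of $\mathrm{GL}_m/\Q$ with unitary central character. We write the nontrivial zeros of $L(s,\pi)$ as $\rho=1/2+i\ga$, so that the Generalized Riemann Hypothesis (GRH) for $L(s,\pi)$ says that every $\ga$ is real. We denote the multiplicity of $\rho$ by $m_\rho$, and all sums over zeros count multiplicity. Put
\[
N(T)=\sum_{0\le\re\ga\le T}1\sim\frac{m}{2\pi}T\log T
\qquad\text{and}\qquad
Z_n(T)=\sum_{\substack{0\le \re\ga\le T\\ m_\rho\le n-1}}1 .
\]
One expects that $Z_2(T)\sim N(T)$.

Extending work of Montgomery \cite{Mon} and Hejhal \cite{Hej}, Rudnick and Sarnak \cite{RS} proved under GRH that the correlations of every order of the normalized zeros agree with those of the Gaussian Unitary Ensemble, for test functions with Fourier support in $\sum|\xi_i|<2/m$. We state their theorem in Section~\ref{sec:moments}. It requires a bound on the coefficients at prime powers, known as Hypothesis~H. This was proved for $m\le3$ in \cite{RS}, for $m=4$ by Kim \cite{Kim}, and for all $m$ by Jiang \cite[Theorem~1.1]{Jiang}.

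Montgomery's pair correlation argument bounds the mean of $m_\rho$ by $m+\frac1{3m}+o(1)$, and therefore gives
\begin{equation}\label{eq:pair}
\liminf_{T\to\infty}\frac{Z_n(T)}{N(T)}\ge\frac{n-m-\frac1{3m}}{n-1}
\end{equation}
under GRH. This says nothing for $n\le m$, and for $n=m+1$ it is smaller than $1/m$. Gon\c{c}alves, de Laat, and Leijenhorst \cite[Theorem~1]{GLL} optimized nonnegative test functions in the $n$-level correlations. Under GRH they obtained the lower bounds $0.9614$, $0.2997$, and $0.9787$ for $(n,m)=(3,1)$, $(3,2)$, and $(4,1)$. The last two also assume that Maple sums certain series correctly.

Our aim is to improve these three bounds and to find bounds that do not deteriorate as the degree grows. To do so we subtract the mean density from the zeros before forming squares.

\begin{theorem}\label{main}
Let $\pi$ be as above and assume GRH for $L(s,\pi)$. Then
\[
\liminf_{T\to\infty}\frac{Z_n(T)}{N(T)}\ge
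\begin{cases}
0.9624&\text{if $n=3$ and $m=1$,}\\
25/36=0.6944\ldots&\text{if $n=3$ and $m=2$,}\\
0.9961&\text{if $n=4$ and $m=1$,}\\[3pt]
\dfrac{(3m-1)^2}{6m(2m-1)}\ge\dfrac23&\text{if $n=m+1$ and $m\ge1$,}\\[8pt]
10^{-5}&\text{if $n=m$ and $m\ge3$.}
\end{cases}
\]
Moreover, for all $n>m$ and all integers $k$ with $1\le k<n/m$,
\begin{equation}\label{eq:general}
\limsup_{T\to\infty}\Big(1-\frac{Z_n(T)}{N(T)}\Big)\le\min\bigg\{\frac{3m^2-1}{3m^2-1+(3m(n-m)-1)^2},\ \frac{k!}{3^k(n-km)^{2k}}\bigg\}.
\end{equation}
\end{theorem}

Thus there is an absolute positive lower bound whenever $n\ge\max(m,3)$. The next result shows that the correlations cannot give a bound independent of the degree for any $n<m$.

\begin{theorem}\label{thm:sharp}
For each $m\ge3$ there is a stationary point process on $\R$ that has the Rudnick--Sarnak correlations of degree $m$, of every order and for every admissible test function, and in which the fraction of points of multiplicity at most $m-2$ is $1/m$.
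\end{theorem}

In degree two, the bound of \cite{GLL} can be exceeded with no hypothesis.

\begin{theorem}\label{thm:uncond}
If $m=2$, then unconditionally $\liminf_{T\to\infty}Z_3(T)/N(T)\ge5/12$.
\end{theorem}

The bound for $n=m+1$ is Montgomery's $2/3$ when $m=1$, and it tends to $3/4$ as $m\to\infty$. For $(n,m)=(2,1)$ better bounds are known: for the zeta function under the Riemann hypothesis, Bui and Heath-Brown \cite{BHB} obtained $19/27$ and Xu \cite{Xu} obtained $0.7127$. To our knowledge the other cases in the first display of Theorem~\ref{main} are new. For $(3,2)$ the right comparison is with \eqref{eq:pair}, which already gives $5/12$ under GRH. For $(4,1)$ our bound also exceeds the value $0.9956$ that \cite{GLL} estimates numerically as attainable by its method. The gain for $(3,1)$ is small. All our constants come from elementary integrals.

The second bound in \eqref{eq:general} is an explicit version, in every degree, of a type of estimate known for the zeta function from work of Fujii \cite{Fujii} and Rodgers \cite{Rod}. In connection with Theorem~\ref{thm:uncond} we mention Farmer \cite{Far}, who obtained a positive proportion of zeros of multiplicity at most three for $L$-functions of holomorphic cusp forms.

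These results fall short of $Z_2(T)\sim N(T)$, and we do not claim that the constants are optimal. We prove no lower bound for $n<m$, where Theorem~\ref{thm:sharp} still leaves room for one that depends on $m$.

We use several earlier ideas. Bounding a multiplicity by a nonnegative sum over nearby zeros goes back to \cite{Mon}, and Goldston and Gonek \cite{GG} applied this at a single zero. Xu \cite{Xu} writes this sum in terms of the real part of a Dirichlet polynomial and uses its mean square over the zeros to study simple zeros of the zeta function. Section~\ref{sec:above} is the analogue of that step for general $n$ and $m$. The Gaussian moments of linear statistics are those of Hughes and Rudnick \cite{HR}. The weights in Sections~\ref{sec:pairs} and~\ref{sec:equal} are similar in spirit to those used for small gaps by Montgomery and Odlyzko \cite{MO} and Inoue \cite{Ino}. Lagarias and Rodgers \cite{LR} used a point process to exhibit a limitation of band-limited correlations. Theorem~\ref{thm:uncond} is an application of the rank and trace argument found by Claude and presented by Alp\"oge and Furman \cite{AF}; see also \cite{Lam}.

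In Section~\ref{sec:moments} we derive the moment formulas, and in Section~\ref{sec:above} we treat $n>m$. In Section~\ref{sec:pairs} we introduce statistics of pairs of zeros and obtain the two bounds for $m=1$. Section~\ref{sec:equal} treats $n=m$. Theorems~\ref{thm:sharp} and~\ref{thm:uncond} are proved in Sections~\ref{sec:sharp} and~\ref{sec:uncond}.

\section{Derivation of the moment formulas}\label{sec:moments}

We assume GRH in Sections~\ref{sec:moments}--\ref{sec:equal}. Write $e(t)=e^{2\pi it}$ and $\ft f(t)=\int f(\eta)e(\eta t)\,d\eta$. Fix an integer $k\ge1$, put $\ka=km$, and consider the multiset
\[
X=\Big\{\frac{\ga\log T}{2\pi k}:0\le\ga\le T\Big\},
\]
which has mean density $\ka$. Let $m_x$ be the multiplicity of $x\in X$, and set
\[
\nu=\sum_{x\in X}\delta_x,\qquad \mu=\nu-\ka\,dx,\qquad \E F=\frac1{N(T)}\sum_{x\in X}F(x).
\]

We call a function
\[
f(x)=\int_{\R^r}\Phi(\xi)\,\delta(\xi_1+\dots+\xi_r)\,e(x\cdot\xi)\,d\xi
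\]
\emph{admissible} if, on the hyperplane $\sum\xi_i=0$, the function $\Phi$ is smooth and has compact support in $\sum|\xi_i|<2k$. A \emph{matching} is a possibly empty set $M$ of disjoint pairs $i<j$ in $\{1,\dots,r\}$. With $e_1,\dots,e_r$ the standard basis, put
\[
I_M(\Phi)=\ka^{r-2|M|}\int_{\R^{M}}\Phi\Big(\sum_{(i,j)\in M}v_{ij}(e_i-e_j)\Big)\prod_{(i,j)\in M}|v_{ij}|\,dv_{ij}.
\]
After rescaling by $\ka$, the theorem of Rudnick and Sarnak for sums over all tuples of zeros \cite[Theorems~3.1 and~3.2]{RS} states that
\begin{equation}\label{eq:RS}
\lim_{T\to\infty}\frac{\ka}{N(T)}\int f\,d\nu^{r}=\sum_MI_M(\Phi)
\end{equation}
for admissible $f$. By \cite[Section~4]{RS}, these identities are equivalent to the determinantal formulas for sums over distinct indices used in \cite{GLL}.

\begin{lemma}\label{lem:center}
Let $J$ be a proper subset of $\{1,\dots,r\}$. If the variables indexed by $J$ are integrated against $\mu$ in place of $\nu$, then \eqref{eq:RS} holds with the sum restricted to the matchings that cover $J$.
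\end{lemma}

\begin{proof}
Let $J'\subseteq J$. Integrating the variables in $J'$ against $\ka\,dx$ sets their frequencies equal to zero and multiplies by $\ka^{|J'|}$. The resulting function is admissible, and its limit in \eqref{eq:RS} is the sum of $I_M(\Phi)$ over the matchings that avoid $J'$. Now apply inclusion--exclusion.
\end{proof}

For a real function $f\in C_c^\infty(\R)$ define the centered statistic
\[
S_f(x)=\int\ft f(z-x)\,d\mu(z).
\]
Let $u$ be a bounded, real, even function supported in $[-1/2,1/2]$ with $\int u=1$. We will use the functions
\[
\phi=u*u,\qquad \psi=\phi\,\one_{[0,1]},\qquad b=\one_{[-1/2,1/2]},\qquad \ell(\eta_1,\dots,\eta_r)=k-\sum_{i=1}^r|\eta_i|,
\]
where $r\le k$. These are not smooth, so inside a statistic they always stand for the following approximations, in which $0<4\ep<\delta$ are small.
\begin{itemize}
\item We replace $u$ by smooth, even, uniformly bounded functions of integral $1$, supported in $|t|\le(1-\delta)/2$, which tend to $u$ almost everywhere as $\delta\to0$.
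\item We take $\psi(\eta)=\phi(\eta)\chi(\eta/\ep)$, where $\chi\colon\R\to[0,1]$ is smooth, vanishes on $(-\infty,-1]$, and satisfies $\chi(t)+\chi(-t)=1$. Then $\psi$ is supported in $[-\ep,1-\delta]$.
\item We replace $b$ by smooth, even, uniformly bounded probability densities with compact support in $(-1/2,1/2)$, which tend to $b$ almost everywhere as $\ep\to0$.
\item In $\ell$ we replace $|\eta_i|$ by $(\eta_i^2+\ep^2)^{1/2}$.
\end{itemize}
We let $T\to\infty$, then $\ep\to0$, and then $\delta\to0$. \emph{Relations involving statistics are understood up to an error that vanishes in this limit.} The main terms converge to the stated integrals by dominated convergence. Indeed, their only singular factor is $O(1/\ell)$. For fixed $\delta$ this is bounded on the relevant supports, and as $\delta\to0$ it is absorbed by the bound $|\phi(\eta)|\le\|u\|_\infty^2(1-|\eta|)$.

\begin{lemma}\label{lem:one}
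Uniformly for $x\in X$ we have
\begin{equation}\label{eq:local}
S_\phi(x)=2\re S_\psi(x)\ge m_x-\ka\|u\|_2^2 .
\end{equation}
If $f$ and $g$ are real, smooth, and supported in $[-\ep,1-\delta]$, then
\begin{equation}\label{eq:moments}
\E S_f=\frac1\ka\int|\eta|f,\qquad \E S_f\ov{S_g}=\int|\eta|fg,\qquad
\E|S_\psi|^{2k}=k!\Big(\int_0^1\eta\psi^2\Big)^k .
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi(\eta)+\psi(-\eta)=\phi(\eta)$, we have $2\re\ft\psi=\ft\phi=\ft u^{\,2}$. This function is nonnegative, equals $1$ at the origin, and has integral $\|u\|_2^2$. This gives \eqref{eq:local}.

Consider a product of $j\le k$ statistics and $j$ conjugates of statistics. The centered variables have frequencies $\eta_i$ and $-\eta_i'$, with $\eta_i,\eta_i'\in[-\ep,1-\delta]$, and $x$ has frequency $\sum\eta_i'-\sum\eta_i$. The absolute values of all these sum to at most
\[
2\max\Big(\sum\eta_i,\sum\eta_i'\Big)+4j\ep<2k,
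\]
so Lemma~\ref{lem:center} applies. By parity, a matching that covers the $2j$ centered variables does not contain $x$. For $j=1$ this gives the second formula. In the third formula, a pair of two unprimed or two primed variables contributes the factor $\int|v|\psi(v)\psi(-v)\,dv=O(\ep^2)$, and there are $k!$ matchings without such a pair. For the first formula, the only matching pairs $z$ with $x$.
\end{proof}

Except in the case $(n,m)=(3,1)$ of Section~\ref{sec:pairs}, we take $u=\one_{[-1/2,1/2]}$. Then $\|u\|_2=1$, $\psi(\eta)=1-\eta$ on $[0,1]$, and
\begin{equation}\label{eq:fejer}
\int\eta\psi=\frac16,\quad\int\eta\psi^2=\frac1{12},\quad\int\eta^2\psi^2=\frac1{30},\quad
E_1:=\int\frac{\eta\psi^2}{2-\eta}=2\log2-\frac43 .
\end{equation}

\section{Analytic bounds for \texorpdfstring{$n>m$}{n>m}}\label{sec:above}

Let $a_n=\limsup_{T\to\infty}(1-Z_n(T)/N(T))$. If $m_x\ge n>km$, then \eqref{eq:local} gives $|S_\psi(x)|\ge(n-km)/2$. Hence, by \eqref{eq:moments} and \eqref{eq:fejer},
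\[
a_n\Big(\frac{n-km}2\Big)^{2k}\le\frac{k!}{12^k},
\]
which is the second bound in \eqref{eq:general}.

Now take $k=1$ and put $S=S_\psi-\frac1{6m}$. Then
\[
\E S=0,\qquad \E|S|^2=v:=\frac{3m^2-1}{36m^2},
\]
and whenever $m_x\ge n$ we have
\[
\re S(x)\ge t:=\frac{3m(n-m)-1}{6m}>0 .
\]
It follows that $a_n(t+v/t)^2\le\E|S+v/t|^2=v+v^2/t^2$, that is, $a_n\le v/(v+t^2)$. This is the first bound in \eqref{eq:general}. For $n=m+1$ it reads
\[
1-a_{m+1}\ge\frac{(3m-1)^2}{6m(2m-1)}=\frac23+\frac{(m-1)^2}{6m(2m-1)} .
\]
This proves the case $n=m+1$ of Theorem~\ref{main}, and with it the case $(n,m)=(3,2)$.

\section{Bounds using pairs of zeros}\label{sec:pairs}

For functions $G$ and $G'$ on $X\times X$ put
\[
B(G,G')=\frac{\ka}{N(T)}\sum_{x,y\in X}G(x,y)\ov{G'(x,y)},\qquad
D(G,G')=\ka\,\E\,G(x,x)\ov{G'(x,x)} .
\]
Keeping only the terms with $y=x$ gives
\begin{equation}\label{eq:diag}
\ka\,\E\,m_x|G(x,x)|^2\le B(G,G).
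\end{equation}
We apply this to extensions of the statistics of Section~\ref{sec:moments} away from the diagonal. For a real function $F\in C_c^\infty(\R^r)$ define
\[
G_F(x,y)=\int_{\R^r}\int_{\R^r}F(\eta)\,\ft b\big(\ell(\eta)(x-y)\big)\prod_{i=1}^re\Big(\eta_i\Big(z_i-\frac{x+y}2\Big)\Big)\,d\eta\,d\mu^r(z),
\]
and let $G_0(x,y)=\ft b(k(x-y))$, which corresponds to $r=0$. Then $G_0(x,x)=1$, and for $r=1$ we have $G_f(x,x)=S_f(x)$.

Write $\ell=\ell(\eta)$ and $\ell'=\ell(\eta')$. The test function in $B(G_F,G_{F'})$ has variables $(x,y,z,z')$, and it corresponds to
\begin{equation}\label{eq:Phi}
\Phi(\xi_1,\xi_2,\eta,-\eta')=F(\eta)F'(\eta')\,K_{\ell,\ell'}\Big(\frac{\xi_1-\xi_2}2\Big).
\end{equation}
Here $K_{\ell,\ell'}$ is the convolution of $b(\cdot/\ell)/\ell$ and $b(\cdot/\ell')/\ell'$, so that
\[
K_{\ell,\ell'}(t)=\frac{\min\big(\ell,\ell',\frac{\ell+\ell'}2-|t|\big)_+}{\ell\ell'},\qquad
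K_{\ell,\ell}(0)=\frac1\ell,\qquad\int|t|K_{\ell,\ell}(t)\,dt=\frac\ell3 .
\]
For $0\le s,s'<L$ this gives
\begin{equation}\label{eq:K}
K_{L-s,L-s'}\Big(\frac{s+s'}2\Big)=\frac{(L-s-s')_+}{(L-s)(L-s')}\le\frac1L .
\end{equation}

We next check admissibility. Let $\eta_+$ and $\eta_-$ be the sums of the positive parts and of the negative parts of the $\eta_i$, so that $\|\eta\|_1=\eta_++\eta_-$. On the support of \eqref{eq:Phi} we have
\begin{align*}
\|\eta\|_1+\|\eta'\|_1+|\xi_1-\xi_2|&<\|\eta\|_1+\|\eta'\|_1+\ell+\ell'\le2k,\\
\|\eta\|_1+\|\eta'\|_1+|\xi_1+\xi_2|&=2\max(\eta_++\eta'_-,\ \eta_-+\eta'_+).
\end{align*}
Since $|\xi_1|+|\xi_2|=\max_\pm|\xi_1\pm\xi_2|$, the test function is admissible if both $\eta$ and $\eta'$ are restricted in one of the following ways:
\begin{itemize}
\item[(i)] $k=1$, $\eta_+\le1-\delta$, and $\eta_-\le\ep$;
\item[(ii)] $k=2$ and $\eta_\pm\le1-\delta+\ep$.
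\end{itemize}

\begin{lemma}\label{lem:two}
Let $(k,f)$ be $(1,\psi)$ or $(2,\phi)$. Then
\begin{gather*}
D(G_0,G_0)=\ka,\qquad D(G_f,G_0)=\int|\eta|f,\qquad D(G_f,G_f)=\ka\int|\eta|f^2,\\
B(G_0,G_0)=\frac{\ka^2}k+\frac k3,\qquad B(G_f,G_0)=\frac{2\ka}k\int|\eta|f,
\end{gather*}
and
\begin{align*}
B(G_f,G_f)&=\int|\eta|f(\eta)^2\Big(\frac{\ka^2}\ell+\frac\ell3\Big)d\eta\\
&\quad+2\iint|\eta\eta'|f(\eta)f(\eta')K_{\ell,\ell'}\Big(\frac{\eta+\eta'}2\Big)d\eta\,d\eta' .
\end{align*}
\end{lemma}

\begin{proof}
The formulas for $D$ follow from Lemma~\ref{lem:center} as in the proof of Lemma~\ref{lem:one}. For $B$ we apply Lemma~\ref{lem:center} to \eqref{eq:Phi}. In $B(G_0,G_0)$ the variables $x$ and $y$ are either unmatched or paired with each other, which gives $\ka^2/k$ and $k/3$. In $B(G_f,G_0)$ the variable $z$ is paired with $x$ or with $y$, and $K_{k-|\eta|,k}(\eta/2)=1/k$. In $B(G_f,G_f)$ there are two matchings that pair $z$ with $z'$, and these give the first integral. The other two pair $z$ and $z'$ with $x$ and $y$ in some order. Then $\{\xi_1,\xi_2\}=\{-\eta,\eta'\}$, which gives the second integral.
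\end{proof}

For the rest of this section let $m=1$ and $Q=B-D$. If $|G(x,x)|\ge t>0$ whenever $m_x\ge n$, then \eqref{eq:diag} implies
\begin{equation}\label{eq:cert}
a_n\le\frac{Q(G,G)}{\ka(n-1)t^2}.
\end{equation}

\subsection*{The case $(n,m)=(3,1)$}
Take $k=\ka=1$ and $u(t)=\frac54-3t^2$ on $[-1/2,1/2]$. Then $\|u\|_2^2=21/20$, and on $[0,1]$ we have
\[
\psi(\eta)=(1-\eta)q(\eta),\qquad q(\eta)=\frac{21+16\eta-44\eta^2+6\eta^3+6\eta^4}{20}.
\]
By Lemma~\ref{lem:two} and \eqref{eq:K} we have $Q(G_0,G_0)=1/3$, $Q(G_\psi,G_0)=\int\eta\psi=25/168$, and
\begin{align*}
Q(G_\psi,G_\psi)&=\frac13\int_0^1\eta(1-\eta^3)q(\eta)^2\,d\eta\\
&\quad+2\int_0^1\!\!\int_0^1\eta\eta'(1-\eta-\eta')_+\,q(\eta)q(\eta')\,d\eta\,d\eta' .
\end{align*}
Writing $q=\sum q_i\eta^i$, the two terms on the right are
\begin{align*}
\sum_{i,j}\frac{q_iq_j}{(i+j+2)(i+j+5)}&=0.0757573\ldots,\\
2\sum_{i,j}q_iq_j\frac{(i+1)!\,(j+1)!}{(i+j+5)!}&=0.0177992\ldots.
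\end{align*}
Let $G=G_\psi-\frac7{24}G_0$. Then
\[
Q(G,G)<0.093557-\frac{25}{288}+\frac{49}{1728}<0.035109 .
\]
If $m_x\ge3$, then \eqref{eq:local} gives $\re G(x,x)\ge\frac{39}{40}-\frac7{24}=\frac{41}{60}$. So \eqref{eq:cert} yields
\[
a_3\le\frac{0.035109}{2\,(41/60)^2}<0.0376,
\]
which proves the case $(3,1)$ of Theorem~\ref{main}.

\subsection*{The case $(n,m)=(4,1)$}
Take $k=\ka=2$ and $u=\one_{[-1/2,1/2]}$. With $F(\eta_1,\eta_2)=\psi(\eta_1)\psi(-\eta_2)$, which satisfies (ii), let
\[
G(x,y)=G_F(x,y)-\int|v|\psi(v)^2\,\ft b\big(\ell(v,-v)(x-y)\big)\,dv .
\]
Then $G(x,x)=|S_\psi(x)|^2-\frac1{12}$. By \eqref{eq:local} this is at least $\frac{11}{12}$ when $m_x\ge4$.

We expand $B(G,G)$ and $D(G,G)$ using Lemma~\ref{lem:center}. The subtracted integral is exactly the contribution of the pair $z_1z_2$. Its effect is therefore to remove the matchings that contain $z_1z_2$ or $z_1'z_2'$. A matching that contains $z_1z_2'$ or $z_2z_1'$ has a factor $\psi(v)\psi(-v)$ and vanishes in the limit. Two types of matchings remain.

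Those of the first type contain both $z_1z_1'$ and $z_2z_2'$. Their total contribution to $Q(G,G)$ is
\[
\int_0^1\!\!\int_0^1st\,\psi(s)^2\psi(t)^2\Big(\frac4{2-s-t}+\frac{2-s-t}3-2\Big)ds\,dt=4E_2-\frac1{90},
\]
where we used \eqref{eq:fejer} and
\[
E_2:=\int_0^1\!\!\int_0^1\frac{s^2t^2(1-s)(1-t)}{s+t}\,ds\,dt=\frac4{35}\log2-\frac{23}{315}.
\]
The value of $E_2$ follows from the identity
\[
\int_0^1\!\!\int_0^1\frac{s^it^j}{s+t}\,ds\,dt=\frac1{i+j+1}\int_0^1\frac{s^i+s^j}{1+s}\,ds .
\]

Those of the second type contain exactly one of $z_1z_1'$ and $z_2z_2'$, and pair the other two centered variables with $x$ and $y$. There are four of them, and they occur only in $B$. By \eqref{eq:K} and \eqref{eq:fejer}, each contributes
\[
\int_{[0,1]^3}t\psi(t)^2\,s\psi(s)\,s'\psi(s')\,K_{2-t-s,\,2-t-s'}\Big(\frac{s+s'}2\Big)\,ds\,ds'\,dt\le\frac{E_1}{36}.
\]
Hence $Q(G,G)\le4E_2-\frac1{90}+\frac19E_1<0.019578$, and \eqref{eq:cert} yields
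\[
a_4\le\frac{0.019578}{6\,(11/12)^2}<0.0039 .
\]
This proves the case $(4,1)$ of Theorem~\ref{main}.

\section{A uniform bound for \texorpdfstring{$n=m$}{n=m}}\label{sec:equal}

Let $\mathcal A=\{x\in X:m_x<m\}$ and $p=\E\one_{\mathcal A}=Z_m(T)/N(T)$. In this section $u=\one_{[-1/2,1/2]}$. We use one argument for small $m$ and another for large $m$.

\subsection*{The range $3\le m\le60$}
Take $k=2$, so that $\ka=2m$, and put $\Delta=B-mD$. By Lemma~\ref{lem:two} and \eqref{eq:fejer},
\[
\Delta(G_0,G_0)=\frac23,\qquad\Delta(G_\phi,G_0)=\frac m3 .
\]
Here $\ell,\ell'\ge1$, so $K_{\ell,\ell'}\le1$, and we also get
\[
\Delta(G_\phi,G_\phi)\le8m^2E_1+\frac4{45}+\frac29-\frac{m^2}3=(16\log2-11)m^2+\frac{14}{45}.
\]
For $G=G_0-\frac3mG_\phi$ and $m\ge3$ it follows that
\[
\Delta(G,G)\le-\frac43+9(16\log2-11)+\frac{14}{5m^2}<-\frac15 .
\]
Since $m-m_x\le m\one_{\mathcal A}(x)$, inequality \eqref{eq:diag} gives
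\[
2m^2\,\E\one_{\mathcal A}\Big|1-\frac3mS_\phi\Big|^2\ge-\Delta(G,G)\ge\frac15 .
\]
By Lemma~\ref{lem:one} we have $\E S_\phi^4\le16\,\E|S_\psi|^4=2/9$. The inequalities of Minkowski and H\"older now imply
\[
0.316<\frac1{\sqrt{10}}\le mp^{1/2}+3\,(2/9)^{1/4}p^{1/4}.
\]
For $m\le60$ and $p\le10^{-5}$ the right side is less than $0.190+0.116=0.306$. Hence $\liminf p\ge10^{-5}$.

\subsection*{The range $m>60$}
Take $k=1$ and put $V=S_\phi=S_\psi+\ov{S_\psi}$. By Lemma~\ref{lem:one},
\[
\E V=\frac1{3m},\qquad \E V^2\le\frac13,\qquad\text{and}\qquad V\ge0\ \text{ outside }\mathcal A .
\]
We show that $\E|V|$ is bounded below independently of $m$. Since $\E V$ is small, $V$ must then often be negative.

Let $\vartheta=\one_{(0,1/4)}$, $\psi_1=\psi\one_{(-\infty,3/4)}$, and $\psi_2=\psi-\psi_1$. As in Section~\ref{sec:moments}, the two indicator functions stand for smooth approximations, which we take to be supported in the open intervals. Put $Y=\re S_\vartheta$. This is the statistic attached to $\frac12\one_{(-1/4,1/4)}$, so its fourth power is admissible, and Lemma~\ref{lem:center} gives $\E Y^4=3/64^2$.

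The product $S_{\psi_1}S_\vartheta$ is also admissible, because the absolute values of its two centered frequencies sum to less than $1$. Its mean is $\int|v|\psi_1(v)\vartheta(-v)\,dv$, which vanishes in the limit. Using \eqref{eq:moments}, and the Cauchy--Schwarz inequality for the term with $\psi_2$, we obtain
\begin{align*}
\E VY&=\re\E\big(S_\psi+\ov{S_{\psi_1}}+\ov{S_{\psi_2}}\big)\ov{S_\vartheta}\\
&\ge\int_0^{1/4}\eta(1-\eta)\,d\eta-\Big(\int_{3/4}^1\eta(1-\eta)^2\,d\eta\int_0^{1/4}\eta\,d\eta\Big)^{1/2}\\
&=\frac5{192}-\Big(\frac{13}{3072}\cdot\frac1{32}\Big)^{1/2}>0.0145 .
\end{align*}
H\"older's inequality gives
\[
(\E VY)^2\le\E|V|\,\big(\E V^2\;\E Y^4\big)^{1/2}\le\frac{\E|V|}{64},
\]
so $\E|V|\ge0.0134$. The negative part of $V$ is supported in $\mathcal A$, and therefore
\[
\Big(\frac p3\Big)^{1/2}\ge\E\max(-V,0)=\frac{\E|V|-\E V}2\ge\frac12\Big(0.0134-\frac1{180}\Big)>0.0039 .
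\]
Hence $\liminf p\ge4\cdot10^{-5}$. This completes the proof of Theorem~\ref{main}.

\section{Optimality of the range}\label{sec:sharp}

Take $k=1$ and $\ka=m$. We say that a stationary point process with counting measure $\nu$ has the Rudnick--Sarnak correlations of degree $m$ if it satisfies \eqref{eq:RS} per unit length. That is, for every $r$ and every admissible $f$,
\begin{equation}\label{eq:process}
\mathbf E\int\one_{[0,1]}(x_1)f(x)\,d\nu^r(x)=\sum_MI_M(\Phi),
\end{equation}
where $\mathbf E$ denotes expectation. By \cite[Section~4]{RS}, the sine process of intensity $1$ has this property for $m=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\nu_1$ be the sine process. Let $\nu_2$ be the counting measure of $\Z+U$, where $U$ is uniform in $[0,1]$ and independent of $\nu_1$. Put $\nu=\nu_1+(m-1)\nu_2$. Almost surely the two supports are disjoint, so a fraction $1/m$ of the points are simple and all others have multiplicity $m-1$.

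To verify \eqref{eq:process}, expand $\nu^r$. The conditions $\sum\xi_i=0$ and $\sum|\xi_i|<2$ imply $|\xi_i|<1$ for every $i$. By Poisson summation we may therefore replace $d\nu_2(x_i)$ by $dx_i$ for each $i\ge2$. Averaging over $U$ then does the same for $i=1$.

Consider the term in which the variables in a set $J$ are integrated against $(m-1)\,dx$ and the others against $\nu_1$. By translation invariance, the restriction to $[0,1]$ may be placed on any one variable. If $J$ contains all variables, the term is $(m-1)^r\Phi(0)$. Otherwise we place the restriction outside $J$, integrate out the variables in $J$, and apply \eqref{eq:process} to $\nu_1$. In both cases we get $(m-1)^{|J|}$ times the sum, over the matchings $M$ that avoid $J$, of the integral in the definition of $I_M$. After summing over $J$, the integral belonging to $M$ has coefficient $(1+(m-1))^{r-2|M|}=\ka^{r-2|M|}$, as required.
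\end{proof}

\section{An unconditional bound for \texorpdfstring{$m=2$}{m=2}}\label{sec:uncond}

We no longer assume GRH. The numbers $\ga$ satisfy $|\im\ga|\le1/2$, and by the functional equation their multiset is invariant under complex conjugation. Put $x=\ga\log T/(2\pi)$ and $N=N(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Fix a small $\ep>0$. Let $h$ be the Fourier transform of a function in $C_c^\infty(\R)$, chosen so that $h$ is real on $\R$, $|h-1|<\ep$ on $[0,1]$, and $\int h^2<1+\ep$. Let $u\ge0$ be smooth and even, with $\int u=1$ and support in $[-\lambda/2,\lambda/2]$ for some $\lambda<1$. Put $\phi=u*u$. The smoothed theorem of Rudnick and Sarnak \cite[Theorem~3.1]{RS}, which does not assume GRH, gives
\begin{equation}\label{eq:smooth}
\sum_{\ga,\ga'}h\Big(\frac\ga T\Big)h\Big(\frac{\ga'}T\Big)\ft u(x-x')^2\sim N\Big(2\phi(0)+\frac12\int|v|\phi(v)\,dv\Big)\int h^2 .
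\end{equation}
We choose $u$ so close to $\one_{[-1/2,1/2]}$ that the expression in parentheses on the right is less than $13/6+\ep$.

Define $w_\ga(t)=u(t)^{1/2}e(xt)\in L^2(\R)$ and the operators
\[
A_\ga=h(\ga/T)\,\langle\,\cdot\,,w_{\ov\ga}\rangle\,w_\ga .
\]
Then $A_\ga^*=A_{\ov\ga}$, $\tr A_\ga=h(\ga/T)$, and $\tr A_\ga A_{\ga'}$ is the summand in \eqref{eq:smooth}. Let $A$ be the sum of the $A_\ga$ with $0\le\re\ga\le T$. Let $A'$ be the sum of the others, which converges in trace norm. Both operators are self-adjoint. We have
\[
\ft u(x-x')^2\ll T^\lambda(1+|\re(\ga-\ga')|)^{-4},
\]
and there are $O(\log(|t|+2))$ zeros with $t\le\re\ga\le t+1$. Hence $\tr AA'\ll T^\lambda\log^2T$. Since $\tr (A')^2\ge0$, for large $T$ we obtain
\begin{equation}\label{eq:traces}
\tr A^2\le\Big(\frac{13}6+O(\ep)\Big)N,\qquad\tr A=(1+O(\ep))N .
\end{equation}

Write $A=P+R$, where $P$ is the contribution of the simple zeros with $\ga$ real. If there are $s$ of these, then $P$ is positive semidefinite, its rank is at most $s$, and $\tr P\le(1+\ep)s$. Group the remaining zeros into blocks, each consisting of one real multiple zero or of one conjugate pair of nonreal zeros with their multiplicities. The quadratic form of a block vanishes on a hyperplane $w_\ga^\perp$. So the number of positive eigenvalues of $R$ is at most the number $d$ of blocks, and
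\[
d\le\frac{Z_3(T)-s}2+\frac{N-Z_3(T)}3 .
\]

We now follow the proof of the rank and trace inequality in \cite{AF}, with the threshold $2$ replaced by $3$. Let $R=R_+-R_-$ be the decomposition into positive and negative parts, and let $\Pi$ be the orthogonal projection onto the range of $P$. From $\tr(P-R_--\Pi)^2\ge0$ and from $t^2\ge6t-9$ we get
\[
\tr(P-R_-)^2\ge2\tr P-2\tr R_--s,\qquad\tr R_+^2\ge6\tr R_+-9d .
\]
Since $R_+R_-=0$ and $\tr PR_+\ge0$, it follows that
\[
\tr A^2\ge\tr(P-R_-)^2+\tr R_+^2\ge6\tr A-4\tr P-s-9d .
\]
Inserting the estimates for $\tr A$, $\tr P$, and $d$, and using $s\le Z_3(T)$, we find
\[
\tr A^2\ge3N-\tfrac32Z_3(T)-\tfrac12s-O(\ep N)\ge3N-2Z_3(T)-O(\ep N).
\]
Together with \eqref{eq:traces} this gives $Z_3(T)\ge(5/12-O(\ep))N$, and we let $\ep\to0$.
\end{proof}

\end{document}
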